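\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\yy}{\mathrm{y}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
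\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact thresholds for reflected BSDEs with a discontinuous integrator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact jump condition and the smallest weight under which reflected BSDEs with an optional obstacle, a stochastic Lipschitz generator and a discontinuous integrator are well-posed for $\L^2$-data. In the setting of Possama\"i and Rodrigues, we replace their sufficient condition on the jump bound and the weight exponent by an explicit necessary and sufficient one, which is the same with and without reflection. We also remove every restriction on the jumps coming from the Lipschitz coefficient in $Y_s$, and the uniformity of the remaining restrictions. Finally, we prove existence and uniqueness at the critical weight itself.
\end{abstract}

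\section{Introduction}

The aim of this paper is to determine when a reflected BSDE whose generator is integrated against a process with jumps is well-posed. Leaving precise definitions for later, the equation is
\[
Y_t=\xi_T+\int_t^Tf_s(Y_s,Y_{s-},Z_s,U_s)\d C_s-\int_t^TZ_s\d X_s-\int_t^T\!\!\int_EU_s(x)\tilde\mu(\d s,\d x)-\int_t^T\d N_s+K_T-K_t,\quad Y\geq\xi,
\]
where the non-decreasing process $K$ acts only when $Y$ touches the optional obstacle $\xi$. The integrator $C$ is predictable and non-decreasing, so that discrete and continuous time are both covered. The squared Lipschitz coefficients of $f$ in $Y_s$, $Y_{s-}$ and $(Z_s,U_s)$ are predictable processes $r$, $\rr$ and $\theta$. We ask how large the jumps of $C$ may be, and how much integrability the data must have.

\medskip
Lipschitz BSDEs go back to Pardoux and Peng \cite{PP}, and reflected BSDEs to El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. El Karoui and Huang \cite{EH} handled stochastic Lipschitz coefficients by means of weighted norms, and Grigorova, Imkeller, Ouknine and Quenez \cite{GIOQ} treated optional obstacles. When $C$ jumps, well-posedness can fail, as shown by Confortola, Fuhrman and Jacod \cite{CFJ}. Sufficient conditions for non-reflected equations are due to Cohen and Elliott \cite{CE}, Bandini \cite{Ba}, Papapantoleon, Possama\"i and Saplaouras \cite{PPS}, and Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST}.

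\medskip
The closest work is that of Possama\"i and Rodrigues \cite{PR}. With $\alpha^2=\max\{\sqrt r,\sqrt\rr,\theta\}$ and $A=\int_0^\cdot\alpha^2\d C$, they prove well-posedness when $\Delta A\le\Phi<1$ and the data are square-integrable against $\cE(\hat\beta A)$, with $\hat\beta$ so large that a contraction constant $M_i^\Phi(\hat\beta)$ is less than one. As far as we know, this is still the most general result of its kind, and the recent theory of second-order BSDEs with jumps \cite{PRS1,PRS2} is built on it.

\medskip
We make three contributions. First, we find the exact set of pairs $(\Phi,\hat\beta)$ for which the existence and uniqueness statement of \cite[Theorem 3.4]{PR} is true. For a generator depending on all variables, it is
\[
\Phi<1,\qquad\hat\beta>\frac{2\sqrt{2-\Phi^2}}{1-\Phi\sqrt{2-\Phi^2}}.
\]
Second, we show that the jump condition that matters is the pointwise one, $\max\{\sqrt\rr,\theta\}\Delta C<1$, in which $r$ does not appear. It reduces to $\sqrt\rr\Delta C<1$ if $f$ is the sum of a function of $Y_s$ and a predictable function of the other variables. Third, under this condition alone we prove well-posedness for an explicit weight $\Gamma$, and we show that neither the condition nor the weight can be relaxed.

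\medskip
We do not use Picard iteration on the equation. Instead, we prove a sharp energy inequality for the nonlinear equation, and turn it into existence by the method of continuation, which Hu and Peng \cite{HP} used for forward--backward systems. The starting point of the continuation is the solution in \cite{PR} of the equation with a given generator process. At the critical weight, we control the reflection with the $\eps$-optimal stopping times of Maingueneau \cite{Ma} and El Karoui \cite{EK}.

\medskip
Section \ref{sec:prelim} sets up the equation and the weight. Section \ref{sec:main} states the results and compares them with earlier work. Section \ref{sec:apriori} contains the \emph{a priori} estimates, Section \ref{sec:proofs} the well-posedness proofs, and Section \ref{sec:opt} the proofs of optimality. An elementary lemma is proved in the appendix.

\medskip
{\small\textbf{Notations:} $\cE$ is the stochastic exponential, $V^c$ is the continuous part of a finite-variation process $V$, and $\int_s^t$ is an integral over $(s,t]\cap\R$. For a process $V$ we set $\overline V_t\coloneqq\limsup_{s\uparrow\uparrow t}V_s$ for $t\in(0,\infty]$. We use $0/0\coloneqq0$ and $\infty\cdot0\coloneqq0$. Throughout, $h\coloneqq\Delta C$ and $a\oplus b\coloneqq a+b+abh$, so that $\cE(\int a\,\d C)\cE(\int b\,\d C)=\cE(\int a\oplus b\,\d C)$. Inequalities between coefficients are meant $\P\otimes\d C$--a.e. Statements in \cite{PR} are numbered as in the arXiv version of December 12, 2024.}

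\section{Preliminaries and formulation}\label{sec:prelim}

\subsection{Stochastic basis and data}

The framework is that of \cite[Section 2]{PR}. The filtration $(\cG_t)_{t\ge0}$ satisfies the usual conditions, which is no loss by \cite[Lemma 2.2]{PR}, and $\cG_\infty=\bigvee_t\cG_t$. We are given an $\R^m$-valued locally square-integrable martingale $X$, and an integer-valued random measure $\mu$ with compensated measure $\tilde\mu$, such that $M_\mu[\Delta X^i|\widetilde{\mathcal P}]=0$ for every $i$. The process $C$ is predictable, c\`adl\`ag, non-decreasing, starts from zero, and dominates $\langle X\rangle$ and the compensator of $\mu$. We use only the following consequence. Every locally square-integrable martingale $M$ with $M_0=0$ has a unique orthogonal decomposition $M=\int Z\d X+U\star\tilde\mu+N$, and
\begin{equation}\label{eq:bracket}
\d\langle M\rangle_s=\|(Z_s,U_s)\|_s^2\,\d C_s+\d\langle N\rangle_s .
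\end{equation}
Here $\|(z,u)\|_s^2$ is the sum of the two squared predictable seminorms in \cite[(D6)]{PR}.

The horizon $T$ is a $[0,\infty]$-valued stopping time. The obstacle $\xi$ is an optional process on $[0,\infty]$ with values in $[-\infty,\infty)$ and $\E[\xi_T^2+\sup_{s<T}(\xi_s^+)^2]<\infty$. The choice $\xi=-\infty$ on $[0,T)$ gives the non-reflected BSDE.

The generator $f_s(y,\yy,z,u)$ is optional when evaluated at optional $y$ and predictable $(\yy,z,u)$, and we write $f^0\coloneqq f(0,0,0,0)$. The coefficients $r,\rr,\theta$ are non-negative and predictable, with $\int_0^t\max\{\sqrt r,\sqrt\rr,\theta\}\d C<\infty$ for finite $t$. The generator and the coefficients vanish after $T$. Writing $\delta$ for increments, we always assume one of the following.
\begin{itemize}[leftmargin=1cm]
\item[\bf(G)] $|\delta f|^2\le r|\delta y|^2+\rr|\delta\yy|^2+\theta\|(\delta z,\delta u)\|^2$.
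\item[\bf(S)] $f=f^\I(y)+f^\II(\yy,z,u)$, where $f^\II$ is predictable when evaluated at predictable arguments, and
\[|\delta f^\I|^2\le r|\delta y|^2,\qquad|\delta f^\II|^2\le\rr|\delta\yy|^2+\theta\|(\delta z,\delta u)\|^2.\]
\end{itemize}
The general case (G) is the hypothesis of \cite{PR}, with $\theta=\theta^X\vee\theta^\mu$. The separated case (S) includes every predictable generator that does not depend on $Y_s$.

\subsection{Solutions}

For $\bY=(Y,M,K^r,K^\ell)$ we write $f(\bY)_s\coloneqq f_s(Y_s,Y_{s-},Z_s,U_s)$, where $(Z,U)$ comes from the decomposition of $M$.

\begin{definition}\label{def:sol}
A \emph{solution} is a quadruple $\bY$ of optional processes stopped at $T$ such that
\begin{enumerate}[$(a)$]
\item $Y_0\in\L^2$, $M$ is a locally square-integrable martingale with $M_0=0$, and $\int_0^\cdot|f(\bY)|\d C$ is locally square-integrable;
\item $K^r$ and $K^\ell$ are c\`adl\`ag and non-decreasing, $K^r$ is predictable with $K^r_0=0$, and $K^\ell$ is purely discontinuous with $K^\ell_{0-}\coloneqq0$ and $K^\ell_T=K^\ell_{T-}$;
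\item $Y_t=Y_0-\int_0^tf(\bY)\d C+M_t-K^r_t-K^\ell_{t-}$ for $t\in[0,\infty)$;
\item $Y\ge\xi$ on $[0,T)$, $\d K^r$ is carried by $\{Y_-=\overline\xi\}$, and $\d K^\ell$ is carried by $\{Y=\xi\}$;
\item $Y_T=\xi_T$ on $\{T<\infty\}$, and $Y_{\infty-}=\xi_\infty\vee\overline\xi_\infty$ on $\{T=\infty\}$.
\end{enumerate}
It is an \emph{$\L^2$-solution} if, in addition, $\E\big[\langle M\rangle_\infty+(K^r_{\infty-})^2+(K^\ell_{\infty-})^2+(\int_0^T|f(\bY)|\d C)^2\big]<\infty$.
\end{definition}

After setting $Y_\infty\coloneqq\xi_T$ and $\Delta K^r_\infty\coloneqq Y_{\infty-}-\xi_T$, the $\L^2$-solutions are exactly the solutions of \cite[(R1)--(R6)]{PR} with $\int_0^T|f(\bY)|\d C\in\L^2$. They satisfy $\E[\sup_tY_t^2]<\infty$. A solution restricted to a smaller finite horizon $T'$ is a solution with terminal value $Y_{T'}$. Conditions $(c)$ and $(d)$ give
\begin{equation}\label{eq:max}
Y_{s-}=(Y_{s-}-\Delta K^r_s)\vee\overline\xi_s\quad(0<s\le T,\ s<\infty),\qquad Y_s=Y_{s+}\vee\xi_s\quad(s<T).
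\end{equation}

\subsection{Weighted spaces}\label{sec:spaces}

Let $\alpha$ be a positive predictable process such that $A\coloneqq\int_0^{\cdot\wedge T}\alpha^2\d C$ is finite on $[0,\infty)$ and $\Delta A\le\Phi$, for some $\Phi\in[0,\infty)$. For $\hat\beta>0$ and $w\coloneqq\cE(\hat\beta A)$, set
\[
\|g\|^2\coloneqq\E\bigg[\int_0^Tw\frac{g^2}{\alpha^2}\d C\bigg],\qquad
\|\bY\|^2_{\hat\beta}\coloneqq\E\bigg[\int_0^Tw(Y^2+Y_-^2)\d A+\int_0^Tw\,\d\langle M\rangle\bigg].
\]
Let $\F_{\hat\beta}$ be the Hilbert space of optional processes $g$ with $\|g\|<\infty$. As in \cite[Definition 3.1]{PR}, the data are \emph{standard for $\hat\beta$} if $f^0\in\F_{\hat\beta}$ and
\[
\E\bigg[w_T\xi_T^2+\int_0^Tw\,({}^*\xi)^2\d A\bigg]<\infty,\quad\text{where}\quad{}^*\xi_t\coloneqq\lim_{t'\uparrow\uparrow t}\,\sup_{s\ge t'}\xi_s^+\1_{\{s<T\}}.
\]
The following is the only well-posedness result that we import. It puts no restriction on $\Phi$ or $\hat\beta$.

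\begin{proposition}[{\cite[Proposition 6.1]{PR}}]\label{prop:frozen}
Let $g$ be an optional process such that $(\xi,g)$ is standard for $\hat\beta$. The equation with generator $g$ has an $\L^2$-solution $\bY^g$ with $\|\bY^g\|_{\hat\beta}<\infty$, and for every stopping time $\sigma\le T$,
\begin{equation}\label{eq:snell}
Y^g_\sigma=\esssup_{\sigma\le\tau\le T}\E\bigg[\xi_\tau+\int_\sigma^\tau g\,\d C\,\bigg|\,\cG_\sigma\bigg].
\end{equation}
\end{proposition}

Since $\d(1/w)=-\hat\beta\,\d A/w$, the Cauchy--Schwarz inequality gives $w_\sigma(\int_\sigma^T|g|\d C)^2\le\hat\beta^{-1}\int_\sigma^Twg^2\alpha^{-2}\d C$. Hence $\int_0^T|g|\d C\in\L^2$ for $g\in\F_{\hat\beta}$, and \eqref{eq:snell} implies
\begin{equation}\label{eq:tail}
w_\sigma|Y^g_\sigma-Y^{g'}_\sigma|^2\le\frac1{\hat\beta}\E\bigg[\int_\sigma^Tw\frac{|g-g'|^2}{\alpha^2}\d C\,\bigg|\,\cG_\sigma\bigg].
\end{equation}

\subsection{The critical weight}

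To treat both cases together, let
\[
(\hat r,\hat\theta,l)\coloneqq(r,\theta,0)\ \text{ in case (G)},\qquad(\hat r,\hat\theta,l)\coloneqq\Big(0,\frac{\theta}{1+\theta h},\sqrt r\Big)\ \text{ in case (S)}.
\]
Our jump condition is
\begin{equation}\label{eq:J}\tag{J}
\sqrt\rr\,h<1\quad\text{and}\quad\hat\theta h<1.
\end{equation}
The second inequality is automatic in case (S). We call $\lambda$ \emph{admissible} if $\lambda\ge\hat\theta$, $\lambda>\rr h$ and $\lambda h<1$, and then set
\begin{equation}\label{eq:psi}
\psi(\lambda)\coloneqq\frac{\hat r+\rr+\lambda^2/(1-\lambda h)}{\lambda-\rr h},\qquad\text{so that}\qquad1+\psi(\lambda)h=\frac{\hat rh+\lambda/(1-\lambda h)}{\lambda-\rr h}.
\end{equation}
If $\hat r=\rr=\theta=0$, we also admit $\lambda=0$, with $\psi(0)\coloneqq0$. Under \eqref{eq:J}, define
\[
\lambda_0\coloneqq\frac{\sqrt{\hat r+\rr-\hat r\rr h^2}+\rr h}{1+h\sqrt{\hat r+\rr-\hat r\rr h^2}},\qquad\lambda^\star\coloneqq\hat\theta\vee\lambda_0,\qquad\gamma\coloneqq\psi(\lambda^\star)\oplus l\oplus l,\qquad\Gamma\coloneqq\cE\bigg(\int_0^\cdot\gamma\,\d C\bigg).
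\]
We call $\Gamma$ the \emph{critical weight}, and we set $\gamma\coloneqq\infty$ where \eqref{eq:J} fails. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:psi}
Suppose that \eqref{eq:J} holds.
\begin{enumerate}[$(i)$]
\item $\lambda_0^2=\rr+\hat r(1-\lambda_0h)^2$, and $\lambda^\star$ is admissible and minimises $\psi$ among admissible $\lambda$.
\item The minimum $G(\hat r,\rr,\hat\theta,h)\coloneqq\psi(\lambda^\star)$ is non-decreasing in each argument, and $G(t^2\hat r,t^2\rr,t\hat\theta,h/t)=tG(\hat r,\rr,\hat\theta,h)$ for $t>0$.
\item $\gamma\ge\max\{\sqrt r,\sqrt\rr,\theta,\lambda^\star/(1-\lambda^\star h)\}$, and $\int_0^t\gamma\,\d C<\infty$ for finite $t$.
\item If $0<\eps(1+\gamma h)<1$, then $\lambda\coloneqq(1+\eps)\lambda^\star$ is admissible, and
\[
1-\frac{\hat\theta}\lambda\ge\frac\eps{1+\eps},\qquad\psi(\lambda)\oplus l\oplus l\le\frac{(1+\eps)^2}{1-\eps(1+\gamma h)}\,\gamma.
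\]
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Well-posedness in the weighted spaces}

Our first theorem has the conclusion of \cite[Theorem 3.4]{PR}, with the condition $M_i^\Phi(\hat\beta)<1$ replaced by a bound on $\gamma$.

\begin{theorem}\label{thm:super}
Let $\alpha$ and $\Phi\in[0,\infty)$ be as in Section \ref{sec:spaces}. Suppose that the data are standard for $\hat\beta$, and that $\gamma\le\beta\alpha^2$ for some constant $\beta<\hat\beta$. Then there is exactly one $\L^2$-solution with $\|\bY\|_{\hat\beta}<\infty$. It is also the only $\L^2$-solution with $f(\bY)\in\F_{\hat\beta}$, and it satisfies \eqref{eq:snell} with $g=f(\bY)$.
\end{theorem}

By the Lipschitz property, each of the three uniqueness classes in \cite[Theorem 3.4]{PR} is contained in $\{f(\bY)\in\F_{\hat\beta}\}$. The bound $\Phi$ may be arbitrarily large. For instance, in case (G) with $\alpha^2=\max\{\sqrt r,\sqrt\rr,\theta\}$ and $\max\{\sqrt\rr,\theta\}h\le\Psi<1$, Lemma \ref{lem:psi}$(ii)$ shows that $\gamma/\alpha^2$ is bounded for every finite $\Phi$.

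We next specialise to the hypotheses of \cite{PR}: case (G), $\alpha^2=\max\{\sqrt r,\sqrt\rr,\theta\}>0$ and $\Delta A\le\Phi$. Call such data \emph{of type $1$} in general, \emph{of type $2$} if $f$ does not depend on $Y_{s-}$, and \emph{of type $3$} if $f$ does not depend on $Y_s$. For $\Phi\in[0,1)$, let
\[
\beta_1(\Phi)\coloneqq\frac{2\sqrt{2-\Phi^2}}{1-\Phi\sqrt{2-\Phi^2}},\qquad\beta_2(\Phi)\coloneqq\frac{2-\Phi}{1-\Phi},\qquad\beta_3(\Phi)\coloneqq\frac{2-\Phi}{(1-\Phi)^2}.
\]

\begin{theorem}\label{thm:iff}
Let $i\in\{1,2,3\}$, $\Phi\in[0,\infty)$ and $\hat\beta\in(0,\infty)$. The following are equivalent.
\begin{enumerate}[$(a)$]
\item On every stochastic basis, all data of type $i$ that are standard for $\hat\beta$ and satisfy $\Delta A\le\Phi$ admit exactly one $\L^2$-solution with $\|\bY\|_{\hat\beta}<\infty$.
\item Statement $(a)$ holds for non-reflected equations with an affine generator.
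\item $\Phi<1$ and $\hat\beta>\beta_i(\Phi)$.
\end{enumerate}
\end{theorem}

\subsection{Well-posedness at the critical weight}

Let $\cD_\Gamma$ be the class of solutions such that $\Gamma Y^2$ is of class (D) on $[0,\infty)$ and $\Gamma_tY_t^2\to0$ as $t\to\infty$ on $\{\Gamma_T=\infty\}$. The second requirement is void when $T$ is finite.

\begin{theorem}\label{thm:crit}
Suppose that \eqref{eq:J} holds, and that there is a positive predictable process $\rho$ with $\int_0^T\rho\,\d C$ bounded such that
\begin{equation}\label{eq:data}
\E\bigg[\Gamma_T\xi_T^2+\sup_{s<T}\Gamma_s(\xi_s^+)^2+\int_0^T\Gamma\frac{|f^0|^2}{\rho}\d C\bigg]<\infty,\qquad\lim_{t\to\infty}\Gamma_t(\xi^+_t)^2=0\ \text{ on }\{\Gamma_T=\infty\}.
\end{equation}
Then there is exactly one solution in $\cD_\Gamma$. If $\gamma\Delta C$ is bounded, it is an $\L^2$-solution.
\end{theorem}

The accompanying stability estimate is Proposition \ref{prop:stab}. The last theorem shows that \eqref{eq:J} and $\Gamma$ are optimal. All equations in it are non-reflected and have a linear generator.

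\begin{theorem}\label{thm:opt}
Fix one of the cases {\rm(G)} and {\rm(S)}.
\begin{enumerate}[$(i)$]
\item If the numbers $(r,\rr,\theta,h)$ violate \eqref{eq:J}, there is a one-period equation with these coefficients that has no solution for one bounded terminal value, and infinitely many solutions for another.
\item If $(C,r,\rr,\theta)$ are deterministic and satisfy \eqref{eq:J}, there are a generator $f^*$ with these coefficients and a quadruple $\bY^*$ that solves the equation on every finite horizon, with $Y^*_0=1$ and $\E[\Gamma_t(Y^*_t)^2]=1$ for all $t$.
\item In the setting of $(ii)$, let $\widetilde\Gamma\ge1$ be deterministic with $\inf_t\widetilde\Gamma_t/\Gamma_t=0$. There are a finite stopping time $T$ and a terminal value with $\E[\widetilde\Gamma_T\xi_T^2]<\infty$ for which the equation with generator $f^*$ has no solution with $Y^2$ of class {\rm(D)}.
\end{enumerate}
\end{theorem}

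\begin{remark}\label{rem:examples}
The side conditions above are needed. In $(ii)$ and $(iii)$ below, $T=1$, $C=\1_{[1,\infty)}$ and $X=\epsilon C$, where $\epsilon$ is a symmetric sign independent of $\cG_0$, and there is no obstacle.

$(i)$ Let $C_t=t$, $T=\infty$, $f=y$, $\xi_t=\ee^{-t}$ and $\xi_\infty=0$. Then $\Gamma_t=\ee^{2t}$, and only the second condition in \eqref{eq:data} fails. Every $Y_t=c\,\ee^{-t}$ with $c\ge1$ is a solution, and no solution is in $\cD_\Gamma$.

$(ii)$ Let $\theta\in(0,1)$ and $x$ be $\cG_0$-measurable, $f=\sqrt\theta\,\epsilon z$ and $\xi_T=x\epsilon$. Then $\Gamma_T=1/(1-\theta)$ and $Z=x/(1-\sqrt\theta)$. One can choose $(x,\theta)$ with $\E[\Gamma_Tx^2]<\infty=\E[Z^2]$. So the last assertion of Theorem \ref{thm:crit} fails for unbounded $\gamma\Delta C$.

$(iii)$ The deterministic generator $f=\mathrm{sgn}(y)\min\{\eps|y|,(z-1)^+\}$ satisfies {\rm(G)} with $(r,\rr,\theta)=(\eps^2,0,1)$. For $\xi_T=\epsilon$, every $Z\in[1,1+\eps]$ gives a solution. So predictability of $f$ does not remove the condition on $\theta h$ without the splitting in {\rm(S)}.
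\end{remark}

\subsection{Comparison with the literature}

At $\Phi=0$, the conditions of \cite[Theorem 3.4 and Remark 3.5]{PR} require $\hat\beta>13$ for each type, whereas the exact thresholds are $2\sqrt2$, $2$ and $2$. Since $M_2^\Phi(\hat\beta)\ge\Phi+6\sqrt{\Phi/\hat\beta}$, for type $2$ they also require $\hat\beta>36\Phi/(1-\Phi)^2$, whereas $\beta_2(\Phi)$ is of order $1/(1-\Phi)$. The constants in \cite{PR} are larger for reflected than for non-reflected equations. Theorem \ref{thm:iff} shows that the true thresholds coincide. It also confirms that $\Phi<1$ cannot be relaxed when only $\alpha$ is taken into account, as observed in \cite[Remark 3.10]{PR}.

For non-reflected equations with a predictable generator of $Y_{s-}$ and the martingale integrand, the absence of a restriction on $\theta h$ was known in two settings. Cohen and Elliott \cite{CE} take $C$ deterministic. Bandini \cite{Ba} takes constant Lipschitz coefficients, a random measure as the only driver, and $\sqrt\rr h$ bounded away from one. In her setting our $\gamma$, with $r=0$, $\rr=2L_y^2$ and $\theta=2L_z^2$, is the limit of the lower bound for $\beta$ in \cite[Theorem 4.1]{Ba} as the auxiliary parameter there tends to zero. That special case of the formula is therefore hers. Its optimality follows from Theorem \ref{thm:opt}. See also Baadi and Marzougue \cite{BM} for reflected equations driven by a point process.

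For Brownian BSDEs with $|\delta f|\le a|\delta y|+b|\delta z|$, the results of Zhang, Li, Hu and Fan \cite{ZLHF} give well-posedness with the weight $\exp\int(2a+\vartheta b^2)\d s$ for any $\vartheta>1$. They note that at $\vartheta=1$ the supremum of the weighted solution need not be integrable. Choosing $\theta=a+b^2$, $r=a\theta$ and $\rr=0$ gives $\gamma=2a+b^2$, so Theorem \ref{thm:crit} reaches $\vartheta=1$, under the condition on $f^0$ in \eqref{eq:data}. We do not treat the monotone generators and $\L^p$-data covered in \cite{ZLHF}. Our optimality statements concern the class of all equations with given coefficients, and a particular equation may of course behave better.

\section{\emph{A priori} estimates}\label{sec:apriori}

In this section, $\bY$ and $\bY'$ are solutions with the same horizon and with data $(\xi,f)$ and $(\xi',f')$. The generator $f$ satisfies \eqref{eq:J}, and $f'$ is arbitrary. Let
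\begin{gather*}
y\coloneqq Y-Y',\quad\eta\coloneqq M-M',\quad k\coloneqq K^r-K'^r,\quad\tilde y\coloneqq y_--\Delta k,\quad q\coloneqq\|(Z-Z',U-U')\|,\\
\varphi\coloneqq f(\bY)-f'(\bY'),\qquad g\coloneqq f(\bY')-f'(\bY').
\end{gather*}
The process $\tilde y$ is predictable and locally bounded. By Definition \ref{def:sol}$(a)$--$(c)$, $\sup_{s\le\cdot}|y_s|$ is locally square-integrable. In both cases we can write $\varphi=\varphi^\I+\varphi^\II$ with
\begin{equation}\label{eq:split}
|\varphi^\I|\le l|y|+|g|,\qquad|\varphi^\II|^2\le\hat ry^2+\rr y_-^2+\theta q^2,
\end{equation}
and $\varphi^\II$ is predictable in case (S). A pair of stopping times $\sigma\le\tau$ is \emph{good} if
\begin{equation}\label{eq:good}
y_-\d k^c\le0\ \text{ and }\ |y_-|\le|\tilde y|\ \text{ on }\rrbracket\sigma,\tau\rrbracket,\qquad|y|\le|y_+|\ \text{ on }\llbracket\sigma,\tau\llbracket.
\end{equation}

Suppose that $D\ge0$ is optional, with $\xi\le\xi'+D$ and $\xi'\le\xi+D$ on $[0,T)$. By \eqref{eq:max},
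\begin{equation}\label{eq:gap}
|y_-|\le|\tilde y|\vee\overline D,\qquad|y|\le|y_+|\vee D.
\end{equation}
Moreover, $\d K^r$--a.e. we have $Y_-=\overline\xi\le Y'_-+\overline D$, that is, $y_-\le\overline D$. Symmetrically, $y_-\ge-\overline D$ holds $\d K'^r$--a.e. It follows that $(0,\infty)$ is good if $D=0$. In general, a pair with $\tau\le T$ is good if $|y_-|>\overline D$ on $\rrbracket\sigma,\tau\rrbracket$ and $|y|>D$ on $\llbracket\sigma,\tau\llbracket$.

\begin{lemma}\label{lem:energy}
Let $\lambda$ be predictable and admissible, let $\rho,b\ge0$ be predictable, and set
\[
\tilde\gamma\coloneqq\psi(\lambda)\oplus l\oplus l\oplus\rho,\qquad\kappa\coloneqq1-\hat\theta/\lambda,\qquad\chi\coloneqq(1+\tilde\gamma h)g^2/\rho,\qquad w\coloneqq\cE\bigg(\int_0^\cdot b\,\d C\bigg).
\]
Suppose that $\int_0^t(\tilde\gamma+b)\d C<\infty$ for finite $t$, and that $\int_0^\cdot\chi\,\d C$ is locally integrable. If $(\sigma,\tau)$ is good, then
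\begin{equation}\label{eq:Q}
Q\coloneqq wy^2+\int_0^\cdot w_-\big((\tilde\gamma-b)y^2+\chi\big)\d C-\int_0^\cdot w_-\kappa\,\d\langle\eta\rangle
\end{equation}
is the sum of a local martingale and a process that is non-decreasing on $\llbracket\sigma,\tau\rrbracket$. Moreover, for every predictable $H\ge0$ that vanishes outside $\rrbracket\sigma,\tau\rrbracket$,
\begin{equation}\label{eq:left}
\E\bigg[\int_0^\infty Hy_-^2\d C\bigg]\le\E\bigg[\int_0^\infty H\big((1+\tilde\gamma h)y^2+h\chi\big)\d C\bigg].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: It\^o's formula.} Let $v\coloneqq y+h\varphi=\tilde y+\Delta\eta$. It\^o's formula for the c\`adl\`ag semimartingale $y_+$ gives
\[
y_{t+}^2=y_{0+}^2+2\int_0^ty_-\d\eta-2\int_0^ty\varphi\,\d C^c-2\int_0^ty_-\d k^c+[\eta]^c_t+\sum_{0<s\le t}\big(y_{s+}^2-y_{s-}^2-2y_{s-}\Delta\eta_s\big).
\]
The summand equals $(y_+^2-y^2)+(y^2-v^2)+(\tilde y^2-y_-^2)+(\Delta\eta)^2-2\Delta k\Delta\eta$. Since $k$ is predictable, $\sum\Delta k\Delta\eta=\int\Delta k\,\d\eta$ by \cite[Proposition I.4.49]{JS}. Therefore
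\begin{equation}\label{eq:ito}
y_t^2=y_0^2+2\int_0^t\tilde y\,\d\eta+[\eta]_t-2\int_0^ty\varphi\,\d C^c+\sum_{0<s\le t}(y_s^2-v_s^2)+R_t,
\end{equation}
where
\[
R_t\coloneqq-2\int_0^ty_-\d k^c+\sum_{0<s\le t}(\tilde y_s^2-y_{s-}^2)+\sum_{0\le s<t}(y_{s+}^2-y_s^2).
\]
By \eqref{eq:good}, $R$ is non-decreasing on $\llbracket\sigma,\tau\rrbracket$.

\emph{Step 2: the continuous part of $C$.} For $\d C^c$--a.e. time we have $y=y_-$, $h=0$ and $\hat\theta=\theta$. Young's inequality and \eqref{eq:split} give
\begin{equation}\label{eq:cont}
2y\varphi\le(2l+\rho)y^2+\frac{g^2}\rho+\lambda y^2+\frac{(\hat r+\rr)y^2+\theta q^2}\lambda=\tilde\gamma y^2+\chi+(1-\kappa)q^2.
\end{equation}

\emph{Step 3: a jump of $C$.} Let $S$ be a predictable time with graph in $\{h>0\}\cap\rrbracket\sigma,\tau\rrbracket$. We evaluate all processes at $S$, work on $\{S<\infty\}$, and write $|V|_2\coloneqq\E[V^2|\cG_{S-}]^{1/2}$ and $j\coloneqq\Delta\langle\eta\rangle$. Then $|v|_2^2=\tilde y^2+j$, and $hq^2\le j$ by \eqref{eq:bracket}. Let
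\[
\zeta\coloneqq y+h\varphi^\I,\qquad n\coloneqq(1+lh)|y|_2+h|g|_2.
\]
Both $|\zeta|_2$ and $|y|_2$ are at most $n$. Since $v-\zeta=h\varphi^\II$, \eqref{eq:split} and \eqref{eq:good} give
\begin{equation}\label{eq:upper}
|v-\zeta|_2^2\le h\big(\hat rhn^2+\rr h\tilde y^2+\theta j\big).
\end{equation}
We claim that
\begin{equation}\label{eq:onestep}
\tilde y^2+\kappa j\le\big(1+\psi(\lambda)h\big)n^2.
\end{equation}
If $\lambda=0$, then $v=\zeta$ and the claim is clear. Otherwise we use the inequality
\begin{equation}\label{eq:young}
(x_1-x_2)^2\ge\lambda h\,x_1^2-\frac{\lambda h}{1-\lambda h}\,x_2^2,\qquad x_1,x_2\in\R.
\end{equation}
In case (G), apply it to $(v,\zeta)$, take conditional expectations and compare with \eqref{eq:upper}. This gives
\begin{equation}\label{eq:key}
(\lambda-\rr h)\tilde y^2+(\lambda-\hat\theta)j\le\Big(\hat rh+\frac\lambda{1-\lambda h}\Big)n^2.
\end{equation}
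In case (S), $F\coloneqq v-\zeta$ is $\cG_{S-}$-measurable, so $(\tilde y-F)^2+j=|\zeta|_2^2\le n^2$. Applying \eqref{eq:young} to $(\tilde y,\tilde y-F)$ and comparing with \eqref{eq:upper} gives
\[
(\lambda-\rr h)\tilde y^2+\Big(\frac\lambda{1-\lambda h}-\theta\Big)j\le\frac\lambda{1-\lambda h}n^2.
\]
The map $x\mapsto x/(1-xh)$ has derivative at least one and sends $\hat\theta$ to $\theta$, so \eqref{eq:key} holds again. Dividing \eqref{eq:key} by $\lambda-\rr h\in(0,\lambda]$ and using \eqref{eq:psi} proves \eqref{eq:onestep}.

By the Cauchy--Schwarz inequality, $n^2\le(1+\rho h)\big((1+lh)^2|y|_2^2+h|g|_2^2/\rho\big)$. Hence
\begin{equation}\label{eq:jump}
\tilde y^2+\kappa j\le\E\big[(1+\tilde\gamma h)y^2+h\chi\,\big|\,\cG_{S-}\big].
\end{equation}
The set $\{h>0\}$ is exhausted by predictable times, and $y=y_-$ holds $\d C^c$--a.e., so \eqref{eq:left} follows.

\emph{Step 4: conclusion.} Suppose first that $b=0$. By \eqref{eq:ito},
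\[
Q=y_0^2+2\int_0^\cdot\tilde y\,\d\eta+\big([\eta]-\langle\eta\rangle\big)+R+Q^1+Q^2,
\]
where
\begin{align*}
Q^1&\coloneqq\int_0^\cdot(\tilde\gamma y^2+\chi-2y\varphi)\d C^c+\int_0^\cdot\1_{\{h=0\}}(1-\kappa)\d\langle\eta\rangle,\\
Q^2&\coloneqq\sum_{s\le\cdot}\1_{\{h_s>0\}}\big((1+\tilde\gamma h)y^2+h\chi-v^2+(1-\kappa)\Delta\langle\eta\rangle\big)_s.
\end{align*}
The process $Q^1$ is non-decreasing by \eqref{eq:cont} and \eqref{eq:bracket}. The process $Q^2$ has locally integrable variation, because $\sum|y^2-v^2|\le2\sup|y|\int|\varphi|\d C+(\int|\varphi|\d C)^2$. Its compensator is the sum of the predictable projections of its jumps. On $\rrbracket\sigma,\tau\rrbracket$ these are non-negative by \eqref{eq:jump}, since $|v|_2^2=\tilde y^2+j$. This proves the lemma for $b=0$.

For general $b$, we integrate by parts. The process $wy^2-\int_0^\cdot w_-by^2\d C$ is obtained from $y^2$ by multiplying right jumps by $w$ and all other increments by $w_-$. These factors are positive, predictable and locally bounded, so the decomposition is preserved.
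\end{proof}

\begin{proposition}\label{prop:stab}
Suppose that $\Gamma y^2$ is of class {\rm(D)} and tends to zero at infinity on $\{\Gamma_T=\infty\}$. Let $D$ be as above, and let $\rho\ge0$ be predictable with $\int_0^T\rho\,\d C\le a$ for a constant $a$ and $\E[\int_0^T\Gamma g^2\rho^{-1}\d C]<\infty$. Then, for every finite stopping time $\sigma\le T$,
\begin{equation}\label{eq:stab}
\Gamma_\sigma y_\sigma^2\le\ee^a\,\E\bigg[\max\Big\{\Gamma_T|\xi_T-\xi'_T|^2,\sup_{\sigma\le s<T}\Gamma_sD_s^2\Big\}+\int_\sigma^T\Gamma\frac{g^2}\rho\d C\,\bigg|\,\cG_\sigma\bigg].
\end{equation}
Moreover, for given data there is at most one solution in $\cD_\Gamma$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:energy} with $\lambda=\lambda^\star$ and $b=\tilde\gamma=\gamma\oplus\rho$. Then $\Gamma\le w\le\ee^a\Gamma$ and $w_-\chi=wg^2/\rho$. Let $V\coloneqq wy^2$, fix $\eps>0$, and set
\[
\tau\coloneqq T\wedge\inf\{s\in[\sigma,T):V_s\le w_sD_s^2+\eps\}.
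\]
On $\llbracket\sigma,\tau\llbracket$ we have $|y|>D$. On $\rrbracket\sigma,\tau\rrbracket$ we have $V_-\ge w_-\overline D{}^2+\eps$, and so $|y_-|>\overline D$. Thus $(\sigma,\tau)$ is good. We localise by bounded stopping times, drop the term containing $\kappa$, and pass to the limit by uniform integrability. With $V_\infty\coloneqq V_{\infty-}$, this gives
\[
V_\sigma\le\E\bigg[V_\tau+\int_\sigma^Tw\frac{g^2}\rho\d C\,\bigg|\,\cG_\sigma\bigg].
\]
Let $B$ be the maximum in \eqref{eq:stab}. We check that $V_\tau\le\ee^aB+\eps$. On $\{\tau<T\}$, one of $V_\tau$ and $V_{\tau+}$ is at most $\ee^aB+\eps$, and $V_\tau\le V_{\tau+}\vee w_\tau D_\tau^2$ by \eqref{eq:gap}. On $\{\tau=T<\infty\}$ the bound is clear. On $\{\tau=\infty\}$, either $\Gamma_T=\infty$ and $V_{\infty-}=0$, or $\Gamma_T<\infty$ and we use $|y_{\infty-}|\le|\xi_\infty-\xi'_\infty|\vee\overline D_\infty$. Letting $\eps\downarrow0$ proves \eqref{eq:stab}.

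For two solutions in $\cD_\Gamma$ with the same data, \eqref{eq:stab} and the section theorem give $y=0$. Comparing right jumps gives $K^\ell=K'^\ell$. Now use Lemma \ref{lem:energy} with $\rho=b=0$ and $\lambda=(1+\eps)\lambda^\star$, where $\eps\coloneqq1/(2+2\gamma h)$. By Lemma \ref{lem:psi}$(iv)$, this is allowed and $\kappa>0$. The non-increasing process $Q=-\int_0^\cdot\kappa\,\d\langle\eta\rangle$ is then a local submartingale, so $\eta=0$. Hence $\varphi=0$, and finally $k=0$.
\end{proof}

\section{Proofs of the well-posedness results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:super}]
The bound $\gamma\le\beta\alpha^2$ implies \eqref{eq:J}. By Lemma \ref{lem:psi}$(iii)$, it also gives
\begin{equation}\label{eq:lip}
\|f(\bY)-f(\bY')\|\le c\|\bY-\bY'\|_{\hat\beta}.
\end{equation}
Here and below, $c$ denotes a constant that depends only on $(\beta,\hat\beta,\Phi)$. Thus $F(g)\coloneqq f(\bY^g)$ maps $\F_{\hat\beta}$ into itself. By Proposition \ref{prop:stab} with zero coefficients, $\bY^g$ is the only $\L^2$-solution with generator $g$. Consequently, an $\L^2$-solution satisfies $f(\bY)\in\F_{\hat\beta}$ if and only if $\|\bY\|_{\hat\beta}<\infty$, and such solutions correspond bijectively to the fixed points of $F$. It remains to show that $F$ has exactly one fixed point.

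For $t\in[0,1]$, let $\Theta_t(g)\coloneqq g-tF(g)$. We claim that
\begin{equation}\label{eq:contin}
\|F(g)-F(g')\|\le c\|\Theta_t(g)-\Theta_t(g')\|,\qquad t\in[0,1],\quad g,g'\in\F_{\hat\beta}.
\end{equation}
Let $p\coloneqq\Theta_t(g)$ and $p'\coloneqq\Theta_t(g')$. Then $\bY^g$ and $\bY^{g'}$ solve the equations with generators $tf+p$ and $tf+p'$, which have the same Lipschitz bounds as $f$. The obstacles coincide, so $(0,\infty)$ is good. We apply Lemma \ref{lem:energy}, in which the perturbation is now $p-p'$, with
\[
\lambda=(1+\eps)\lambda^\star,\qquad\rho=\eps\alpha^2,\qquad b=\hat\beta\alpha^2.
\]
Since $\gamma h\le\beta\Phi$, Lemma \ref{lem:psi}$(iv)$ allows us to fix a constant $\eps>0$ such that $\tilde\gamma\le\beta'\alpha^2$ for some $\beta'<\hat\beta$. We then have $\kappa\ge\eps/(1+\eps)$ and $w_-\chi\le w|p-p'|^2/(\eps\alpha^2)$. For a localising sequence of bounded stopping times $\tau_n$, \eqref{eq:tail} gives $\E[w_{\tau_n}y_{\tau_n}^2]\to0$. Taking expectations in \eqref{eq:Q} therefore yields
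\[
(\hat\beta-\beta')\E\bigg[\int_0^Tw_-y^2\d A\bigg]+\frac\eps{1+\eps}\E\bigg[\int_0^Tw_-\d\langle\eta\rangle\bigg]\le\frac1\eps\|p-p'\|^2.
\]
We have $w\le(1+\hat\beta\Phi)w_-$, and \eqref{eq:left} with $H=w\alpha^2\1_{\rrbracket0,T\rrbracket}$ gives
\[
\E\bigg[\int_0^Twy_-^2\d A\bigg]\le(1+\hat\beta\Phi)\bigg(\E\bigg[\int_0^Twy^2\d A\bigg]+\frac\Phi\eps\|p-p'\|^2\bigg).
\]
Hence $\|\bY^g-\bY^{g'}\|_{\hat\beta}\le c\|p-p'\|$, and \eqref{eq:contin} follows from \eqref{eq:lip}.

By \eqref{eq:contin}, every $\Theta_t$ is injective. Suppose that $\Theta_t$ is onto, and let $0<s<1/c$ with $t+s\le1$, where $c$ is the constant in \eqref{eq:contin}. With $u=\Theta_t(g)$, the equation $\Theta_{t+s}(g)=p$ reads $u=p+sF(\Theta_t^{-1}(u))$. By \eqref{eq:contin}, the right-hand side is a contraction in $u$, so $\Theta_{t+s}$ is onto. Since $\Theta_0$ is the identity, finitely many such steps show that $\Theta_1$ is bijective. The unique fixed point of $F$ is $\Theta_1^{-1}(0)$.
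\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Uniqueness is part of Proposition \ref{prop:stab}. For existence, let $a$ be a bound for $\int_0^T\rho\,\d C$, and set
\[
\Xi_t\coloneqq\Gamma_T\xi_T^2+\sup_{s\ge t}\Gamma_s(\xi_s^+)^2\1_{\{s<T\}}+\int_{t\wedge T}^T\Gamma\frac{|f^0|^2}\rho\d C.
\]
This process is non-increasing. By \eqref{eq:data}, $\Xi_0$ is integrable and $\Xi_{\infty-}=0$ on $\{\Gamma_T=\infty\}$.

\emph{Step 1: bounded weight.} If $\Gamma$ is bounded, take $\alpha^2\coloneqq\gamma+\rho$. Then $A$ is bounded, the data are standard for $\hat\beta=2$, and Theorem \ref{thm:super} with $\beta=1$ gives an $\L^2$-solution. It belongs to $\cD_\Gamma$.

\emph{Step 2: truncation.} For $n\ge2$, let $\sigma_n\coloneqq\inf\{t:\Gamma_t\ge n\}$, which is a positive predictable time. The generator $f^n\coloneqq f\1_{\llbracket0,\sigma_n\llbracket}$ has the critical weight $\Gamma^n\coloneqq\cE(\int_0^\cdot\gamma\1_{\llbracket0,\sigma_n\llbracket}\d C)\le n$. Let $\bY^n$ be the $\L^2$-solution with data $(\xi,f^n)$ given by Step 1.

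The zero quadruple solves the equation with generator $f^n-f^n(0,0,0,0)$, obstacle $\xi\wedge0$ and terminal value $0$. We compare it with $\bY^n$ through \eqref{eq:stab}, using the weight $\Gamma^n$ and $D=\xi^+$, and multiply the result by $\Gamma_\sigma/\Gamma^n_\sigma$. Since $\Gamma/\Gamma^n$ is non-decreasing, we obtain for every finite stopping time $\sigma$
\begin{equation}\label{eq:dom}
\Gamma_\sigma|Y^n_\sigma|^2\le\ee^a\E[\Xi_\sigma|\cG_\sigma].
\end{equation}

\emph{Step 3: a Cauchy estimate.} Let $\eps_n\coloneqq\E[\Xi_{\sigma_n-}\1_{\{\sigma_n<\infty\}}]$. On $\{\Gamma_T<\infty\}$ we have $\sigma_n=\infty$ for large $n$. On the complement, $\sigma_n\uparrow\infty$ and $\Xi_{\infty-}=0$. Hence $\eps_n\to0$. Fix $n'\ge n$ and let $V\coloneqq\Gamma|Y^n-Y^{n'}|^2$. We claim that
\begin{equation}\label{eq:cauchy}
\E[V_\sigma]\le8\ee^a\eps_n\quad\text{for every finite stopping time }\sigma.
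\end{equation}
By \eqref{eq:dom}, $V$ is of class (D) and $\E[V_\sigma\1_{\{\sigma\ge\sigma_n\}}]\le4\ee^a\eps_n$. Let $(\tau_j)$ be bounded stopping times that announce $\sigma_n$. Up to $T\wedge\tau_j$, both $\bY^n$ and $\bY^{n'}$ solve the equation with generator $f$. So \eqref{eq:stab} with $\rho=0$ gives $\E[V_{\sigma\wedge\tau_j}]\le\E[V_{\tau_j}]$, and therefore
\[
\E[V_\sigma\1_{\{\sigma<\sigma_n\}}]\le\limsup_{j\to\infty}\E[V_{\tau_j}].
\]
On $\{\sigma_n=\infty\}$ the weight is bounded and the two solutions have the same limit at infinity, so $\E[V_{\tau_j}\1_{\{\sigma_n=\infty\}}]\to0$. On the complement, \eqref{eq:dom} and martingale convergence give
\[
\E[V_{\tau_j}\1_{\{\sigma_n<\infty\}}]\le4\ee^a\E\big[\Xi_{\tau_j}\P[\sigma_n<\infty|\cG_{\tau_j}]\big]\longrightarrow4\ee^a\eps_n.
\]
This proves \eqref{eq:cauchy}.

\emph{Step 4: the limit.} The process $\Gamma$ is predictable and c\`adl\`ag, hence locally bounded. Choose bounded stopping times $S_j\uparrow\infty$ with $\Gamma_{S_j}$ bounded, and let $T_j\coloneqq T\wedge S_j$. By \eqref{eq:cauchy}, $Y^n_{T_j}$ has an $\L^2$-limit $\zeta_j$. Let $\bY^{(j)}$ be the solution from Step 1 with horizon $T_j$, generator $f$, obstacle $\xi$ on $[0,T_j)$ and terminal value $\zeta_j$.

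For large $n$ we have $T_j<\sigma_n$, so \eqref{eq:stab} shows that $Y^n_\sigma\to Y^{(j)}_\sigma$ in $\L^2$ for every $\sigma\le T_j$. In particular $Y^{(j+1)}_{T_j}=\zeta_j$, and by uniqueness $\bY^{(j+1)}$ extends $\bY^{(j)}$. Pasting these solutions gives $\bY$, which satisfies Definition \ref{def:sol}$(a)$--$(d)$, and $Y_T=\xi_T$ on $\{T<\infty\}$.

Passing to the limit in \eqref{eq:dom} and \eqref{eq:cauchy}, we find for every finite $\sigma$
\begin{equation}\label{eq:dom2}
\Gamma_\sigma Y_\sigma^2\le\ee^a\E[\Xi_\sigma|\cG_\sigma],\qquad\E\big[\Gamma_\sigma|Y_\sigma-Y^n_\sigma|^2\big]\le8\ee^a\eps_n.
\end{equation}
By the section theorem, the second bound gives $\P[\sup_t|Y_t-Y^n_t|>\delta]\le8\ee^a\eps_n/\delta^2$. So a subsequence of $(Y^n)$ converges uniformly, and $Y$ inherits the terminal condition at infinity. The first bound shows that $\Gamma Y^2$ is of class (D). It also gives $\Gamma_tY_t^2\le\ee^a\E[\Xi_{t_0}|\cG_t]$ for all $t\ge t_0$, whence $\limsup_t\Gamma_tY_t^2\le\ee^a\Xi_{t_0}$. Letting $t_0\to\infty$ shows that $\bY\in\cD_\Gamma$.

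\emph{Step 5: square-integrability.} Suppose that $\gamma h$ is bounded, and let $\alpha^2\coloneqq\gamma+\rho$. Then $\Delta A\le\Phi$ for some finite $\Phi$, and $\cE(A)\le\ee^a\Gamma$. Let $w\coloneqq\cE(A/2)$. The process $u\coloneqq w/\cE(A)$ satisfies $\d u=-u_-\d A/(2+2\Delta A)$, so
\[
\int_0^T\frac{w}{\cE(A)_-}\d A\le2(1+\Phi)^2.
\]
Since $\cE(A)_-({}^*\xi)^2\le\ee^a\Xi_0$, the data are standard for $\hat\beta=1/2$. By \eqref{eq:dom2} and optional and predictable projection, we also get $\E[\int_0^Tw(Y^2+Y_-^2)\d A]<\infty$.

Let $\bY^0$ be the solution with generator zero. Then $\|\bY^0\|_{1/2}<\infty$ and $f(\bY^0)\in\F_{1/2}$. By \eqref{eq:snell} and \eqref{eq:dom2}, $\E[w_\sigma|Y_\sigma-Y^0_\sigma|^2]$ is bounded uniformly in $\sigma$. Apply Lemma \ref{lem:energy} to $\bY$ and $\bY^0$, with $\alpha^2$ in the role of $\rho$, $b=\alpha^2/2$ and $\lambda=(1+\eps)\lambda^\star$ for a small constant $\eps$. Then $\tilde\gamma/\alpha^2$ is bounded and $\kappa\ge\eps/(1+\eps)$. Taking expectations in \eqref{eq:Q} gives $\E[\int_0^Tw\,\d\langle M-M^0\rangle]<\infty$.

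Hence $\|\bY\|_{1/2}<\infty$ and $f(\bY)\in\F_{1/2}$. In particular, $M$ and $\int_0^T|f(\bY)|\d C$ are square-integrable. By Definition \ref{def:sol}$(c)$, so is $K^r_{\infty-}+K^\ell_{\infty-}$.
\end{proof}

\section{Proofs of optimality}\label{sec:opt}

In all examples $\mu=0$, $X$ is real-valued with $\langle X\rangle=C$, and $\xi=-\infty$ on $[0,T)$. Unless stated otherwise, the filtration is the usual augmentation of that of $X$.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
$(i)$ Let $T=1$, $C=h\1_{[1,\infty)}$ and $X=\sqrt h\,\epsilon\1_{[1,\infty)}$, where $\epsilon$ is a symmetric sign. The equation reads $Y_0+Z\Delta X_1=\xi_T+hf$. If $\sqrt\rr h\ge1$, take $f=\yy/h$. There is no solution for $\xi_T=1$, and $Y_0$ is arbitrary for $\xi_T=0$. If $\theta h\ge1$ in case (G), take $f=z\Delta X_1/h$. There is no solution for $\xi_T=\Delta X_1$, and $Z$ is arbitrary for $\xi_T=0$.

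\medskip
$(ii)$ Write $\lambda\coloneqq\lambda^\star$ and $\varsigma\coloneqq\lambda^2-\hat r(1-\lambda h)^2$. By Lemma \ref{lem:psi}$(i)$, $\varsigma\ge\rr$, with equality unless $\lambda=\hat\theta$. Define $\pi\ge0$ by
\[
\pi^2\coloneqq\frac{\varsigma-\rr}{\lambda-\varsigma h}\le\frac\lambda{1-\lambda h}\le\gamma.
\]
Since $\pi=0$ or $\lambda=\hat\theta$, we have
\begin{equation}\label{eq:pi1}
\varsigma(1+\pi^2h)=\rr+\hat\theta\pi^2.
\end{equation}
Next, we claim that
\begin{equation}\label{eq:pi2}
\pi^2\oplus(-\lambda)\oplus(-\lambda)\oplus\psi(\lambda)=0.
\end{equation}
This is trivial if $\lambda=0$. If $h=0$, it reads $\pi^2-2\lambda+\psi(\lambda)=0$, which follows from the definitions. If $h>0$, it reads $(1+\pi^2h)(1-\lambda h)^2(1+\psi(\lambda)h)=1$. This follows from \eqref{eq:psi}, together with
\[
1+\pi^2h=\frac{\lambda-\rr h}{\lambda-\varsigma h},\qquad\lambda-\varsigma h=(1-\lambda h)^2\Big(\hat rh+\frac\lambda{1-\lambda h}\Big).
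\]

Let $X$ be a Brownian motion run with the clock $C^c$, plus the sum of independent centred jumps of variance $h_s$ at the jump times $s$ of $C$. When $\pi_s=0$, take $\Delta X_s=\pm\sqrt{h_s}$ with equal probabilities. When $\pi_s>0$, let $\omega_s\coloneqq(1+\pi_s^2h_s)^{1/2}$, and take $1+\pi_s\Delta X_s=\pm\omega_s$ with probabilities $(1\pm1/\omega_s)/2$. Then $\langle X\rangle=C$ and
\begin{equation}\label{eq:pi3}
(1+\pi\Delta X)^2=1+\pi^2h.
\end{equation}
Define
\[
Y^*\coloneqq\cE\bigg(\int_0^\cdot\pi\,\d X\bigg)\,\cE\bigg(-\int_0^\cdot\lambda\,\d C\bigg)\bigg/\cE\bigg(\int_0^\cdot l\,\d C\bigg).
\]
Since $\pi$ and $C$ are deterministic, the first factor is a square-integrable martingale on bounded intervals, with second moment $\cE(\int_0^\cdot\pi^2\d C)$. So \eqref{eq:pi2} gives $\E[(Y^*_t)^2]=1/\Gamma_t$. Integration by parts gives $\d Y^*=Z^*\d X-(lY^*+\varphi^*)\d C$, where
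\[
(Z^*,\varphi^*)\coloneqq\begin{cases}\big(\pi Y^*_-,\ \lambda(1+\pi\Delta X)Y^*_-\big)&\text{in case (G)},\\[2pt]\big(\pi(1-\lambda h)Y^*_-,\ \lambda Y^*_-\big)&\text{in case (S)}.\end{cases}
\]
In both cases,
\begin{equation}\label{eq:sat}
(\varphi^*)^2=\hat r(Y^*)^2+\rr(Y^*_-)^2+\theta(Z^*)^2.
\end{equation}
In case (G), this follows from $Y^*=Y^*_-(1+\pi\Delta X)(1-\lambda h)$, \eqref{eq:pi3} and \eqref{eq:pi1}. In case (S), it reads $\lambda^2=\rr+\theta\pi^2(1-\lambda h)^2$. This holds because $\pi^2\lambda(1-\lambda h)=\lambda^2-\rr$, and $\theta(1-\lambda h)=\lambda$ whenever $\pi>0$. Finally, let
\[
f^*(y,\yy,z)\coloneqq ly+\frac{\hat rY^*y+\rr Y^*_-\yy+\theta Z^*z}{\varphi^*}\1_{\{\varphi^*\ne0\}}.
\]
By \eqref{eq:sat} and the Cauchy--Schwarz inequality, $f^*$ satisfies (G) or (S), respectively, and $f^*(Y^*,Y^*_-,Z^*)=lY^*+\varphi^*$. So $\bY^*\coloneqq(Y^*,\int_0^\cdot Z^*\d X,0,0)$ has the required properties.

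\medskip
$(iii)$ Choose $t_k$ with $\widetilde\Gamma_{t_k}\le2^{-k}\Gamma_{t_k}$ for $k\ge1$. Add to $\cG_0$ an independent variable $J$ with $\P[J=k]=2^{-k}$, and let $T\coloneqq t_J$ and $\xi_T\coloneqq2^{J/2}Y^*_T$. Then $\E[\widetilde\Gamma_T\xi_T^2]=\sum_k\widetilde\Gamma_{t_k}/\Gamma_{t_k}\le1$. Suppose that $\bY$ is a solution with $Y^2$ of class (D). By linearity, $\1_{\{J=k\}}\bY$ is a solution on the horizon $t_k$, where $\Gamma$ is bounded. Proposition \ref{prop:stab} forces $Y_0=2^{k/2}$ on $\{J=k\}$. Thus $\E[Y_0^2]=\infty$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $(r_i,\rr_i)$ be $(1,1)$, $(1,0)$ and $(0,1)$ for $i=1,2,3$. We first check that $G(r_i,\rr_i,1,\Phi)=\beta_i(\Phi)$ for $\Phi<1$. For $i=2,3$ we have $\lambda_0\le1$, so $\lambda^\star=1$ and $\psi(1)=\beta_i(\Phi)$. For $i=1$ we have $\lambda_0\ge1$, so $\lambda^\star=\lambda_0$ and $\pi=0$ in \eqref{eq:pi2}. With $x\coloneqq\Phi\sqrt{2-\Phi^2}$, we have $1-x^2=(1-\Phi^2)^2$, and thus
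\[
1+\Phi G=(1-\lambda_0\Phi)^{-2}=\frac{(1+x)^2}{(1-\Phi^2)^2}=\frac{1+x}{1-x}.
\]
This gives $G=\beta_1(\Phi)$ for $\Phi>0$. For $\Phi=0$, $G=2\lambda_0=2\sqrt2$.

\medskip
$(c)\Rightarrow(a)$. For type $2$ we may replace $\rr$ by zero, and for type $3$ we may replace $r$ by zero, keeping $\alpha$ unchanged. Lemma \ref{lem:psi}$(ii)$ gives $\gamma\le\alpha^2G(r_i,\rr_i,1,\Phi)=\beta_i(\Phi)\alpha^2$, so Theorem \ref{thm:super} applies. The implication $(a)\Rightarrow(b)$ is trivial.

\medskip
$(b)\Rightarrow(c)$. If $\Phi\ge1$, the generator $z\Delta X_1$ from the proof of Theorem \ref{thm:opt}$(i)$, with $h=\theta=1$, is a counterexample of every type. So let $\Phi<1$. Take $(r,\rr,\theta)=(r_i,\rr_i,1)$, $T=\infty$ and $\xi_\infty=0$. Let $C_t=\Phi\lfloor t\rfloor$ if $\Phi>0$, and $C_t=t$ if $\Phi=0$. Then $\alpha=1$, $A=C$ and $\Gamma=\cE(\beta_i(\Phi)C)$. The generator $f^*$ of Theorem \ref{thm:opt}$(ii)$, in case (G), is of type $i$.

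If $\hat\beta<\beta_i(\Phi)$, then $\|\bY^*\|_{\hat\beta}^2$ is at most a constant times $\int_0^\infty\cE(\hat\beta C)\Gamma_-^{-1}\d C$, which is finite. Hence $Y^*$ converges at infinity, and its limit is zero because $\E[(Y^*_t)^2]\to0$. So $\bY^*$ and the zero quadruple are two $\L^2$-solutions with finite norm, and uniqueness fails.

If $\hat\beta=\beta_i(\Phi)$, let $\phi\coloneqq(1+C)^{-1/2}$. Then $\d\phi=\dot\phi\,\d C$ with $|\dot\phi|\le(1+C_-)^{-3/2}$. Integration by parts and the linearity of $f^*$ show that $(Y,Z)\coloneqq(\phi Y^*,\phi Z^*)$ solves, on every finite horizon, the equation with generator $f^*+g$, where
\[
g\coloneqq-\dot\phi\,\big(Y^*_--hf^*(0,Y^*_-,0)\big).
\]
Since $|g|\le2|\dot\phi Y^*_-|$, we have $g\in\F_{\hat\beta}$, so the data are standard for $\hat\beta$. Suppose that $\bY'$ is an $\L^2$-solution on the infinite horizon with $\|\bY'\|_{\hat\beta}<\infty$. Then $\bY'=\bY^{g'}$ with $g'\coloneqq f^*(\bY')+g\in\F_{\hat\beta}$. Comparing with the zero solution in \eqref{eq:tail} gives $\E[\Gamma_t(Y'_t)^2]\to0$. Also $\E[\Gamma_tY_t^2]=\phi_t^2\to0$. For $s\le t$, Proposition \ref{prop:stab} on the horizon $t$ gives
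\[
\E\big[\Gamma_s|Y_s-Y'_s|^2\big]\le\E\big[\Gamma_t|Y_t-Y'_t|^2\big],
\]
and letting $t\to\infty$ shows that $Y'=Y$. But $\E[\int_0^\infty\Gamma Y^2\d C]=\int_0^\infty(1+C)^{-1}\d C=\infty$, a contradiction. So existence fails.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:psi}}

\begin{proof}
$(i)$ Let $x\coloneqq(\hat r+\rr-\hat r\rr h^2)^{1/2}$. Then $1-\lambda_0h=(1-\rr h^2)/(1+xh)>0$, and
\[
(x+\rr h)^2-\rr(1+xh)^2-\hat r(1-\rr h^2)^2=(1-\rr h^2)\big(x^2-\rr-\hat r(1-\rr h^2)\big)=0,
\]
which is the stated identity. Also $\lambda_0-\rr h=x(1-\rr h^2)/(1+xh)$, which is positive unless $\hat r=\rr=0$. So $\lambda^\star$ is admissible. Differentiation gives
\[
(1-\lambda h)^2(\lambda-\rr h)^2\psi'(\lambda)=\lambda^2-\rr-\hat r(1-\lambda h)^2.
\]
The right-hand side increases on $[0,1/h)$ and vanishes at $\lambda_0$. Hence the minimum over admissible $\lambda$ is attained at $\lambda^\star$.

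\medskip
$(ii)$ Increasing an argument shrinks the admissible set and does not decrease $\psi$. The scaling follows from the substitution $\lambda\mapsto t\lambda$.

\medskip
$(iii)$ For admissible $\lambda>0$ we have $\psi(\lambda)\ge\lambda+(\hat r+\rr)/\lambda\ge2\sqrt{\hat r+\rr}$, and $\psi(\lambda)\ge\lambda/(1-\lambda h)\ge\theta$. Together with $\gamma\ge\psi(\lambda^\star)+2l$, this gives the lower bound. Let $a\coloneqq\max\{\sqrt r,\sqrt\rr,\theta\}$. By $(ii)$, $\gamma$ is at most a universal constant times $a$ wherever $ah\le1/2$. Since $\int_0^ta\,\d C<\infty$, there are only finitely many other times in $[0,t]$, and $\gamma$ is finite at each of them by \eqref{eq:J}.

\medskip
$(iv)$ The case $\lambda^\star=0$ is trivial. Otherwise, $(iii)$ gives $(1+\gamma h)(1-\lambda^\star h)\ge1$, so
\[
1-\lambda h\ge1-\lambda^\star h-\eps\ge(1-\lambda^\star h)\big(1-\eps(1+\gamma h)\big)>0.
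\]
Thus $\lambda$ is admissible. Since also $\lambda-\rr h\ge\lambda^\star-\rr h$, we get $\psi(\lambda)\le c\,\psi(\lambda^\star)$ with $c\coloneqq(1+\eps)^2/(1-\eps(1+\gamma h))\ge1$. The second inequality follows because $(cx)\oplus l\le c\,(x\oplus l)$ for $x\ge0$. The first follows from $\hat\theta\le\lambda^\star$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BM} B.~Baadi and M.~Marzougue. Existence and uniqueness for reflected BSDE with multivariate point process and right upper-semi-continuous obstacle. arXiv:2310.00190, 2023.

\bibitem{Ba} E.~Bandini. Existence and uniqueness for backward stochastic differential equations driven by a random measure, possibly non quasi-left continuous. \emph{Electronic Communications in Probability}, 20(71):1--13, 2015.

\bibitem{CE} S.N.~Cohen and R.J.~Elliott. Existence, uniqueness and comparisons for BSDEs in general spaces. \emph{The Annals of Probability}, 40(5):2264--2297, 2012.

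\bibitem{CFJ} F.~Confortola, M.~Fuhrman, and J.~Jacod. Backward stochastic differential equation driven by a marked point process: an elementary approach with an application to optimal control. \emph{The Annals of Applied Probability}, 26(3):1743--1773, 2016.

\bibitem{EK} N.~El Karoui. Les aspects probabilistes du contr\^ole stochastique. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour IX--1979}, Lecture Notes in Mathematics 876, pages 73--238. Springer, 1981.

\bibitem{EH} N.~El Karoui and S.-J.~Huang. A general result of existence and uniqueness of backward stochastic differential equations. In \emph{Backward stochastic differential equations}, Pitman Research Notes in Mathematics 364, pages 27--36. Longman, 1997.

\bibitem{EKPPQ} N.~El Karoui, C.~Kapoudjian, \'E.~Pardoux, S.~Peng, and M.-C.~Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{The Annals of Probability}, 25(2):702--737, 1997.

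\bibitem{GIOQ} M.~Grigorova, P.~Imkeller, Y.~Ouknine, and M.-C.~Quenez. Optimal stopping with $f$-expectations: the irregular case. \emph{Stochastic Processes and their Applications}, 130(3):1258--1288, 2020.

\bibitem{HP} Y.~Hu and S.~Peng. Solution of forward--backward stochastic differential equations. \emph{Probability Theory and Related Fields}, 103:273--283, 1995.

\bibitem{JS} J.~Jacod and A.N.~Shiryaev. \emph{Limit theorems for stochastic processes}. Springer, second edition, 2003.

\bibitem{Ma} M.A.~Maingueneau. Temps d'arr\^et optimaux et th\'eorie g\'en\'erale. \emph{S\'eminaire de probabilit\'es de Strasbourg}, XII:457--467, 1978.

\bibitem{PPS} A.~Papapantoleon, D.~Possama\"i, and A.~Saplaouras. Existence and uniqueness results for BSDE with jumps: the whole nine yards. \emph{Electronic Journal of Probability}, 23(121):1--68, 2018.

\bibitem{PST} A.~Papapantoleon, A.~Saplaouras, and S.~Theodorakopoulos. Existence, uniqueness and propagation of chaos for general McKean--Vlasov and mean-field BSDEs. arXiv:2408.13758, 2024.

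\bibitem{PP} \'E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems \& Control Letters}, 14(1):55--61, 1990.

\bibitem{PR} D.~Possama\"i and M.~Rodrigues. Reflections on BSDEs. \emph{Electronic Journal of Probability}, 29(66):1--82, 2024. arXiv:2306.14615.

\bibitem{PRS1} D.~Possama\"i, M.~Rodrigues, and A.~Saplaouras. Aggregation of value processes for semi-martingale BSDEs with jumps. arXiv:2609.25126, 2026.

\bibitem{PRS2} D.~Possama\"i, M.~Rodrigues, and A.~Saplaouras. Mind the jumps: well-posedness of semi-martingale 2BSDEs. arXiv:2507.01767, version of September 2026.

\bibitem{ZLHF} Y.~Zhang, X.~Li, Y.~Hu, and S.~Fan. Solvability of BSDEs with possibly unbounded stochastic coefficients on a general weighted $L^p$ space. arXiv:2603.13873, 2026.

\end{thebibliography}}

\end{document}
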